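\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathsf K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{An Entropy Power Matrix: Unifying the Brascamp--Lieb Inequality\\ and the Monotonicity of Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anantharam, Jog and Nair proved an inequality that contains the entropy power inequality and the Brascamp--Lieb inequality, and asked for an extension that also contains the monotonicity of entropy for overlapping sums. We give such an extension. To every random vector with finite second moments we attach a positive semidefinite matrix, obtained from a heat flow whose speed is the inverse Fisher information matrix. Its determinant gives the entropy, it obeys a data processing inequality under linear maps, and it is fractionally superadditive in the semidefinite order. It follows that Gaussians are extremal for a class of functionals involving conditional entropies of overlapping sums, entropies of linear images, and a maximization over couplings. We also strengthen the comparison theorem of Aras and Courtade: the comparison Gaussians can be chosen independently of the inequality, and one coupling serves for all linear maps at once.
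\end{abstract}

\section{Introduction}

Many sharp inequalities for differential entropy assert that a linear combination of entropies is largest for Gaussian inputs. Such a statement replaces an optimization over densities by one over covariance matrices, which makes it useful in coding converses and in limit theorems. The classical examples are the entropy power inequality (EPI) \cite{Sha48,Sta59,Bla65} and the entropic Brascamp--Lieb inequality (BLI) \cite{BL76,CC09}. Anantharam, Jog and Nair \cite{AJN} showed that both are instances of one theorem. A third family, which grew out of the monotonicity of entropy in the central limit theorem, is not covered by that theorem, and the conclusion of \cite{AJN} asks for an inequality that includes it. This paper provides one. We first recall the results that it contains.

Throughout, all random vectors have finite second moments, and $h(X):=-\infty$ if $X$ has no density. Thus $h(X)\in[-\infty,\infty)$. Entropy on $\R^0$ is zero. We write $[q]:=\{1,\dots,q\}$, $|K|$ for the determinant, and $\preceq$, $\prec$ for the semidefinite order and its strict version. For an $n\times n$ matrix $K\succeq0$, the entropy of $\cN(0,K)$ is denoted by
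\[
g(K):=\tfrac12\log\big((2\pi e)^n|K|\big)\in[-\infty,\infty).
\]
The symbol $G_\Sigma$ stands for an $\cN(0,\Sigma)$ vector independent of everything else in sight.

\paragraph{The Anantharam--Jog--Nair inequality:}
Let $n=r_1+\dots+r_k$, let $A_j:\R^n\to\R^{n_j}$, $j\in[m]$, be surjective linear maps, and let $c_j,d_i>0$. A subspace of $\R^n$ has \emph{product form} if it equals $V_1\times\dots\times V_k$ with $V_i\subseteq\R^{r_i}$.

\begin{theorem}[{\cite[Theorems 3 and 4]{AJN}}]\label{thm:AJN}
Consider $X=(X_1,\dots,X_k)$ with independent $\R^{r_i}$-valued components of finite entropy. The supremum of
\[
\sum_{i=1}^k d_ih(X_i)-\sum_{j=1}^m c_jh(A_jX)
\]
is unchanged if the $X_i$ are required to be Gaussian. It is finite if and only if $\sum_i d_i\dim V_i\le\sum_jc_j\dim(A_jV)$ for every product-form $V$, with equality for $V=\R^n$.
\end{theorem}

The case $k=1$ is the BLI. The EPI and the inequality of Zamir and Feder \cite{ZF93} arise with $m=1$.

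\paragraph{Gaussian comparisons for couplings:}
The most general extension of Theorem~\ref{thm:AJN} known to us relaxes independence. Let $\nu$ assign a number in $[0,\infty]$ to each nonempty $P\subseteq[k]$, and let $\pi_P$ be the projection of $\R^n$ onto the blocks indexed by $P$. Write $\Pi_\nu(X_1,\dots,X_k)$ for the set of couplings $Y=(Y_1,\dots,Y_k)$ of $X_1,\dots,X_k$ such that
\begin{equation}\label{eq:nu}
\sum_{i\in P}h(Y_i)-h(\pi_PY)\le\nu(P)\qquad\text{for all }P.
\end{equation}

\begin{theorem}[{Aras and Courtade \cite[Theorem 1]{AC}}]\label{thm:AC}
Fix $(A_j,c_j)_{j\in[m]}$ and $\nu$. For any $X_1,\dots,X_k$ of finite entropy there are Gaussians $Z_i$ with $h(Z_i)=h(X_i)$ and
\[
\sup_{Y\in\Pi_\nu(X_1,\dots,X_k)}\sum_jc_jh(A_jY)\ \ge\ \sup_{Y\in\Pi_\nu(Z_1,\dots,Z_k)}\sum_jc_jh(A_jY).
\]
\end{theorem}

Taking $\nu\equiv0$ gives the Gaussian optimality in Theorem~\ref{thm:AJN}. Taking $\nu\equiv\infty$ gives the forward-reverse Brascamp--Lieb inequality \cite{LCCV,CL}. The $Z_i$ in Theorem~\ref{thm:AC} are allowed to depend on the $A_j$, the $c_j$ and $\nu$.

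\paragraph{Monotonicity of entropy:}
Let $X_1,\dots,X_q$ be independent in $\R^n$, and put $X_S:=\sum_{a\in S}X_a$. If $\beta_S\ge0$ and $\sum_{S\ni a}\beta_S\le1$ for every $a$, then
\begin{equation}\label{eq:MB}
e^{2h(X_{[q]})/n}\ \ge\ \sum_{\emptyset\ne S\subseteq[q]}\beta_S\,e^{2h(X_S)/n}.
\end{equation}
The case of sets of size $q-1$ is due to Artstein, Ball, Barthe and Naor \cite{ABBN}. The general case is due to Madiman and Barron \cite{MB} and Madiman and Ghassemi \cite{MG}. The sums on the right share summands. In Theorems~\ref{thm:AJN} and~\ref{thm:AC}, by contrast, the entropies being bounded belong to separate sources.

\paragraph{Our contributions:}
Theorem~\ref{thm:main} contains Theorem~\ref{thm:AC}, the Gaussian optimality in Theorem~\ref{thm:AJN}, and \eqref{eq:MB}. It goes beyond them in three ways.
\begin{enumerate}
\item Each $X_i$ may be a sum of independent vectors, and $h(X_i)$ may be replaced by any positive combination of entropies of its partial sums. The partial sums may overlap, and each may be conditioned on its own linear image.
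\item The comparison Gaussians depend only on the inputs. The same Gaussians work for every inequality in the class.
\item Each coupling of these Gaussians is dominated by a single coupling of the inputs, for all linear maps simultaneously.
\end{enumerate}
Theorem~\ref{thm:finite} says when the resulting constant is finite.

The main technical contribution is Theorem~\ref{thm:matrix}, which constructs a matrix $\K(X)$ with $g(\K(X))=h(X)$. The EPI and \eqref{eq:MB} then lift to inequalities between matrices; for example,
\[
\K(X_1+X_2)\succeq\K(X_1)+\K(X_2)\qquad\text{for independent }X_1,X_2.
\]

\paragraph{Related work:}
Theorem~\ref{thm:AJN} was proved by subadditivity and the doubling argument of \cite{GN14}. It was reproved by optimal transport in \cite{Cou19} and as a limit of forward-reverse inequalities in \cite{CL}. Its equality cases are found in \cite{ACZ}, and its constant is related to quiver capacity in \cite{CD}. Recent work on Brascamp--Lieb inequalities treats centered inputs with Gaussian weights \cite{MNT} and stability \cite{AF}; these directions are different from ours.

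Our proof uses several earlier ideas. Adding Gaussian noise at a rate that depends on the current distribution goes back to Stam and Blachman \cite{Sta59,Bla65}. The Fisher information matrix inequalities in Lemma~\ref{lem:N} are classical; see \cite{DCT,Zam98}. Lemma~\ref{lem:split} is a matrix form of the variance drop argument of \cite{ABBN,MB}. We state it as membership in the core of a cooperative game, a viewpoint taken from Madiman \cite{Mad08}. Building a coupling by driving diffusions with correlated Brownian motions is Lehec's method for the reverse BLI \cite{Leh13}; see also \cite{CL}. To our knowledge, the matrix flow \eqref{eq:flow}, the matrix $\K(X)$, and the choice of correlation in Lemma~\ref{lem:couple} are new.

\paragraph{Structure of the paper:}
Section~\ref{sec:prelim} defines the functionals. Section~\ref{sec:main} states the results and recovers the earlier inequalities. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:matrix}, and Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}. Section~\ref{sec:special} computes a sharp constant in an example and shows that a natural further extension is false. Section~\ref{sec:end} lists open questions. Standard analytic facts are collected in the appendix.

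\section{Preliminaries and notation}\label{sec:prelim}

Fix positive integers $\mathbf r=(r_1,\dots,r_k)$ and $q$, and let $n=\sum_ir_i$.

\begin{definition}[Arrays]
$\cP(\mathbf r,q)$ is the set of families $\bX=(X_{ia})_{i\in[k],\,a\in[q]}$ of independent random vectors, where $X_{ia}$ takes values in $\R^{r_i}$ and has finite entropy. The subset $\cP_g(\mathbf r,q)$ consists of the families with Gaussian entries. For nonempty $S\subseteq[q]$ we put
\[
X_{iS}:=\sum_{a\in S}X_{ia},\qquad X_i:=X_{i[q]}.
\]
\end{definition}

\begin{definition}
For $X$ of finite entropy and a surjective linear map $B$, let
\[
h_B(X):=h(X)-h(BX).
\]
\end{definition}

If $B$ has orthonormal rows, $h_B(X)$ is the conditional entropy, given $BX$, of the component of $X$ in $\ker B$. If $B$ maps onto $\R^0$, then $h_B=h$.

\begin{definition}[Datum]
A datum $\cD$ on $(\mathbf r,q)$ consists of the following.
\begin{enumerate}
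\item Surjective linear maps $A_j:\R^n\to\R^{n_j}$ and weights $c_j>0$, for $j\in[m]$.
\item A constraint function $\nu$ as in \eqref{eq:nu}.
\item For each $l\in[m']$, an index $i_l\in[k]$, a nonempty set $S_l\subseteq[q]$, a surjective linear map $B_l$ defined on $\R^{r_{i_l}}$, and a weight $d_l>0$. Every $i\in[k]$ occurs among the $i_l$.
\end{enumerate}
\end{definition}

\begin{definition}
For a datum $\cD$ and $\bX\in\cP(\mathbf r,q)$, let
\begin{equation}\label{eq:F}
F_\cD(\bX):=\sum_{l=1}^{m'}d_l\,h_{B_l}(X_{i_lS_l})\;-\sup_{Y\in\Pi_\nu(X_1,\dots,X_k)}\ \sum_{j=1}^mc_jh(A_jY).
\end{equation}
Let $M(\cD)$ and $M_g(\cD)$ be the suprema of $F_\cD$ over $\cP(\mathbf r,q)$ and $\cP_g(\mathbf r,q)$.
\end{definition}

\begin{remark}
The value \eqref{eq:F} is finite. Finite entropy is inherited by independent sums and by surjective linear images, the independent coupling always lies in $\Pi_\nu$, and second moments bound the supremum from above. For $\nu\equiv0$ the independent coupling is the only member of $\Pi_\nu$.
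\end{remark}

\section{Main results}\label{sec:main}

\begin{theorem}[Unified inequality]\label{thm:main}
For every $\bX\in\cP(\mathbf r,q)$ there is $\bZ\in\cP_g(\mathbf r,q)$ with the following properties.
\begin{enumerate}
\item[(i)] $h(Z_i)=h(X_i)$ and $\Cov(Z_i)\preceq\Cov(X_i)$ for all $i$.
\item[(ii)] $h_B(X_{iS})\le h_B(Z_{iS})$ for all $i$, all nonempty $S\subseteq[q]$ and all surjective $B$.
\item[(iii)] For every coupling $\tilde Z$ of $Z_1,\dots,Z_k$ there is a coupling $Y$ of $X_1,\dots,X_k$ such that $h(AY)\ge h(A\tilde Z)$ for all surjective $A$.
\end{enumerate}
Consequently, for every datum $\cD$ on $(\mathbf r,q)$,
\[
F_\cD(\bX)\le F_\cD(\bZ),\qquad\text{and hence}\qquad M(\cD)=M_g(\cD).
\]
\end{theorem}

In particular, whenever $M(\cD)$ is attained, it is attained by Gaussians. Theorem~\ref{thm:main} is a consequence of the next result, which applies to all laws with finite second moments, including singular ones.

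\begin{theorem}[Entropy power matrix]\label{thm:matrix}
To the law of every $\R^n$-valued random vector $X$, for every $n\ge1$, one can assign an $n\times n$ matrix $\K(X)\succeq0$ so that the following hold.
\begin{enumerate}
\item[(a)] $g(\K(X))=h(X)$ and $\K(X)\preceq\Cov(X)$. If $X$ is Gaussian, then $\K(X)=\Cov(X)$.
\item[(b)] $\K(AX)\succeq A\K(X)A^T$ for every surjective $A$, with equality if $A$ is invertible.
\item[(c)] If $X_1,\dots,X_k$ are independent, then $\K\big((X_1,\dots,X_k)\big)=\diag(\K(X_1),\dots,\K(X_k))$.
\item[(d)] If $X_1,\dots,X_q$ are independent in $\R^n$, there are matrices $K_1,\dots,K_q\succeq0$ with
\[
\sum_{a=1}^qK_a=\K(X_{[q]}),\qquad\sum_{a\in S}K_a\succeq\K(X_S)\quad\text{for all nonempty }S\subseteq[q].
\]
\item[(e)] Let $X_i$ take values in $\R^{r_i}$, and let $\Gamma\succeq0$ have diagonal blocks $\K(X_1),\dots,\K(X_k)$. Then there is a coupling $Y$ of $X_1,\dots,X_k$ such that $h(AY)\ge g(A\Gamma A^T)$ for all surjective $A$.
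\end{enumerate}
\end{theorem}

Parts (a)--(c) already give the Gaussian optimality in Theorem~\ref{thm:AJN}. The new inequalities come from (d) and (e). The criterion for finiteness turns out not to involve $\nu$ or the sets $S_l$.

\begin{theorem}\label{thm:finite}
$M(\cD)<\infty$ if and only if
\begin{equation}\label{eq:dim}
\sum_{l=1}^{m'}d_l\dim(V_{i_l}\cap\ker B_l)\le\sum_{j=1}^mc_j\dim(A_jV)
\end{equation}
for every product-form subspace $V\subseteq\R^n$, with equality for $V=\R^n$.
\end{theorem}

The results of the introduction are recovered as follows.

\paragraph{Anantharam--Jog--Nair inequality:}
Take $q=1$, $\nu\equiv0$, $m'=k$, $i_l=l$, and let each $B_l$ map onto $\R^0$. Then $F_\cD$ is the functional in Theorem~\ref{thm:AJN}.

\paragraph{Aras--Courtade comparison:}
Take $q=1$. By (i), and by (iii) with $A=\pi_P$, the coupling $Y$ satisfies every constraint \eqref{eq:nu} that $\tilde Z$ satisfies. Theorem~\ref{thm:AC} follows, now with $Z_i\sim\cN(0,\K(X_i))$ for all choices of $(A_j,c_j)$ and $\nu$. When all $r_i=1$, the variances of the $Z_i$ are already determined by their entropies, so this uniformity is a gain only for vector blocks.

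\paragraph{Monotonicity of entropy:}
Take $k=1$ and weights $\beta_S$ as in \eqref{eq:MB}. The matrices $K_a=\Cov(Z_a)$ satisfy $\sum_S\beta_S\sum_{a\in S}K_a\preceq\sum_aK_a$. By Minkowski's determinant inequality, \eqref{eq:MB} holds for $\bZ$, and (i) and (ii) transfer it to $\bX$. Theorem~\ref{thm:matrix}(d) gives the stronger statement
\[
\K(X_{[q]})\ \succeq\ \sum_S\beta_S\,\K(X_S).
\]
If the $X_a$ are identically distributed, take $\beta_S=1/(q-1)$ on the sets of size $q-1$ and use (b) to obtain
\[
\K\Big(\frac{X_1+\dots+X_q}{\sqrt q}\Big)\ \succeq\ \K\Big(\frac{X_1+\dots+X_{q-1}}{\sqrt{q-1}}\Big).
\]
The monotonicity theorem of \cite{ABBN} is the determinant of this inequality.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:matrix}}\label{sec:proof}

For $\Sigma\succ0$, let $p_\Sigma$ be the density of $Y=X+G_\Sigma$. Its score and Fisher information matrix are $\xi_Y:=\nabla\log p_\Sigma(Y)$ and $J(Y):=\E[\xi_Y\xi_Y^T]$. Put
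\[
N_X(\Sigma):=J(X+G_\Sigma)^{-1}.
\]
The proof studies the differential equation
\begin{equation}\label{eq:flow}
\dot\Sigma(t)=N_X(\Sigma(t)),
\end{equation}
and has three steps.
\begin{itemize}
\item \textbf{The flow:} Along \eqref{eq:flow} the entropy of $X+G_{\Sigma(t)}$ grows at rate exactly $n/2$, and $e^{-t}\Sigma(t)$ converges. The limit, as $\Sigma(0)\to0$, is $\K(X)$.
\item \textbf{Splitting:} If $X$ is an independent sum, the noise added to $X$ can be divided among the summands so that every partial sum receives at least as much as its own equation \eqref{eq:flow} requires.
\item \textbf{Coupling:} The flows of several vectors can be run backward together so that no linear image loses entropy faster than half its dimension per unit time, up to an arbitrarily small error.
\end{itemize}

\subsection{Proving the EPI via the flow}

We illustrate the first step with a sketch, which is not used later. Let $X_1,X_2$ be independent in $\R^n$, and let $\Sigma_a$ solve \eqref{eq:flow} for $X_a$ with $\Sigma_a(0)=\epsilon I$. The matrix Stam inequality says that $N_{X_1+X_2}(\Sigma_1+\Sigma_2)\succeq\dot\Sigma_1+\dot\Sigma_2$. By de Bruijn's identity, the entropy of $X_1+X_2+G_{\Sigma_1+\Sigma_2}$ therefore grows at rate at most $n/2$, while that of each $X_a+G_{\Sigma_a}$ grows at rate $n/2$. After scaling by $e^{-t/2}$ only the noise survives as $t\to\infty$. With $L_a=\lim e^{-t}\Sigma_a(t)$ we get
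\[
h(X_a+G_{\epsilon I})=g(L_a),\qquad h(X_1+X_2+G_{2\epsilon I})\ge g(L_1+L_2).
\]
Minkowski's determinant inequality and $\epsilon\to0$ give the EPI. Note that $L_a$ was constructed from $X_a$ alone.

\subsection{Splitting lemma}

\subsubsection{Preliminaries}

We use the Cram\'er--Rao bound in the following form. If $\phi$ is a centered random vector, then
\begin{equation}\label{eq:CR}
\E[\phi\,\xi_Y^T]=I\quad\Longrightarrow\quad\Cov(\phi)\succeq J(Y)^{-1}.
\end{equation}
Indeed, the difference of the two matrices is $\Cov(\phi-J(Y)^{-1}\xi_Y)$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(a)] $\Sigma\preceq N_X(\Sigma)\preceq\Sigma+\Cov(X)$, with equality on the right for Gaussian $X$.
\item[(b)] $N_X$ is continuous, and $\Sigma\preceq\Sigma'$ implies $N_X(\Sigma)\preceq N_X(\Sigma')$.
\item[(c)] $AN_X(\Sigma)A^T\preceq N_{AX}(A\Sigma A^T)$ for surjective $A$.
\item[(d)] If $X=(X_1,\dots,X_k)$ has independent blocks, then $N_X(\diag(\Sigma_i))=\diag(N_{X_i}(\Sigma_i))$.
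\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=X+G_\Sigma$. Lemma~\ref{lem:score}(a) and Jensen's inequality give $J(Y)\preceq\Sigma^{-1}$, and \eqref{eq:CR} with $\phi=\E Y-Y$ gives $J(Y)^{-1}\preceq\Cov(Y)$. The latter is an equality for Gaussian $Y$. This proves (a). Continuity is part of Lemma~\ref{lem:score}(c).

For $Y'=AY+U$ as in Lemma~\ref{lem:score}(b), Jensen's inequality gives $J(Y)\succeq A^TJ(Y')A$. Thus $J(Y')^{1/2}AJ(Y)^{-1/2}$ has operator norm at most one. So does its transpose, which means that $AJ(Y)^{-1}A^T\preceq J(Y')^{-1}$. Taking $A=I$ and $U=G_{\Sigma'-\Sigma}$ gives (b), and taking $U=0$ gives (c). Part (d) holds because the scores of the blocks are independent and centered.
\end{proof}

\subsubsection{Proof of the splitting lemma}

\begin{lemma}[Splitting lemma]\label{lem:split}
Let $X_1,\dots,X_q$ be independent in $\R^n$. There are matrices $C_a=C_a(\Sigma_1,\dots,\Sigma_q)$, $a\in[q]$, depending continuously on $\Sigma_1,\dots,\Sigma_q\succ0$, such that for all nonempty $S\subseteq[q]$,
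\[
\sum_{a\in S}C_a\succeq N_{X_S}(\Sigma_S),\qquad\text{where }\Sigma_S:=\sum_{a\in S}\Sigma_a,
\]
with equality for $S=[q]$.
\end{lemma}

\begin{proof}
Let $W_a$ be standard Gaussian vectors, independent of each other and of the $X_a$. Put $Y_a=X_a+\Sigma_a^{1/2}W_a$, $Y_S=\sum_{a\in S}Y_a$ and $Y=Y_{[q]}$. Let $\E_S$ denote conditional expectation given $(X_a,W_a)_{a\in S}$. By independence, $\E_S\E_{S'}=\E_{S\cap S'}$. With $[0]:=\emptyset$, define
\[
\psi:=J(Y)^{-1}\xi_Y,\qquad\Delta_a:=\E_{[a]}\psi-\E_{[a-1]}\psi,\qquad C_a:=\Cov(\Delta_a).
\]
By Lemma~\ref{lem:score}(c), $\psi$ is $L^2$-continuous in $(\Sigma_1,\dots,\Sigma_q)$. The operators $\E_S$ do not depend on these matrices, so the $C_a$ are continuous. The $\Delta_a$ are martingale differences with sum $\psi$. Hence $\sum_aC_a=\Cov(\psi)=J(Y)^{-1}$, which is the claim for $S=[q]$.

Now fix $S$. Lemma~\ref{lem:score}(b) gives $\E[\xi_{Y_S}\mid Y]=\xi_Y$. Since $\xi_{Y_S}$ is a function of $Y_S$ and $\psi$ is a function of $Y$,
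\[
\E\big[(\E_S\psi)\,\xi_{Y_S}^T\big]=\E\big[\psi\,\xi_{Y_S}^T\big]=\E\big[\psi\,\xi_Y^T\big]=I.
\]
By \eqref{eq:CR}, $N_{X_S}(\Sigma_S)\preceq\Cov(\E_S\psi)$. The vectors
\[
\E_S\Delta_a=\E_{S\cap[a]}\psi-\E_{S\cap[a-1]}\psi
\]
are again martingale differences. They sum to $\E_S\psi$, and they vanish for $a\notin S$. By Jensen's inequality,
\[
\Cov(\E_S\psi)=\sum_{a\in S}\Cov(\E_S\Delta_a)\preceq\sum_{a\in S}C_a.\qedhere
\]
\end{proof}

\subsection{The flow}

\begin{definition}
A $C^1$ path $\Sigma(t)\succ0$, $t\ge0$, is a \emph{solution} for $X$ if it satisfies \eqref{eq:flow}. It is a \emph{supersolution} if $\dot\Sigma\succeq N_X(\Sigma)$, and a \emph{subsolution} if $\dot\Sigma\preceq N_X(\Sigma)$. We write $L(\Sigma):=\lim_{t\to\infty}e^{-t}\Sigma(t)$ when the limit exists.
\end{definition}

\begin{lemma}\label{lem:flow}
Every positive definite matrix is the initial value of a solution. For every solution, $L(\Sigma)$ exists and
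\begin{equation}\label{eq:L}
\Sigma(0)\preceq L(\Sigma)\preceq\Sigma(0)+\Cov(X),\qquad g(L(\Sigma))=h(X+G_{\Sigma(0)}).
\end{equation}
For Gaussian $X$, $L(\Sigma)=\Sigma(0)+\Cov(X)$.
\end{lemma}

\begin{proof}
Local solutions exist by Peano's theorem. By Lemma~\ref{lem:N}(a), $e^{-t}\Sigma(t)$ is nondecreasing. The path $e^{-t}(\Sigma(t)+\Cov X)$ is nonincreasing, and it is constant for Gaussian $X$. So on bounded time intervals a solution stays in a compact set of positive definite matrices, and it extends to all $t\ge0$. The two monotone paths have a common limit, which satisfies the stated bounds.

By Lemma~\ref{lem:score}(d),
\[
\frac d{dt}h(X+G_{\Sigma(t)})=\frac12\tr\big(\dot\Sigma\,N_X(\Sigma)^{-1}\big)=\frac n2 .
\]
Also $g(\Sigma(t))\le h(X+G_{\Sigma(t)})\le g(\Sigma(t)+\Cov X)$. Subtracting $nt/2$ gives
\[
g\big(e^{-t}\Sigma(t)\big)\le h(X+G_{\Sigma(0)})\le g\big(e^{-t}(\Sigma(t)+\Cov X)\big),
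\]
and both bounds tend to $g(L(\Sigma))$.
\end{proof}

\begin{lemma}\label{lem:compare}
If $\Sigma$ is a supersolution, $\Sigma'$ is a subsolution, and $\Sigma(0)\succ\Sigma'(0)$, then $\Sigma(t)\succ\Sigma'(t)$ for all $t$.
\end{lemma}

\begin{proof}
Suppose the conclusion first fails at time $t_0$. On $[0,t_0]$ we have $\Sigma\succeq\Sigma'$, so $\dot\Sigma\succeq\dot\Sigma'$ by Lemma~\ref{lem:N}(b). Then $\Sigma(t_0)-\Sigma'(t_0)\succeq\Sigma(0)-\Sigma'(0)\succ0$, a contradiction.
\end{proof}

\begin{definition}
For each $\epsilon>0$ choose a solution $\Sigma^\epsilon_X$ for $X$ with initial value $\epsilon I$. By Lemma~\ref{lem:compare}, $L(\Sigma_X^\epsilon)$ is nondecreasing in $\epsilon$. The \emph{entropy power matrix} of $X$ is
\[
\K(X):=\lim_{\epsilon\downarrow0}L(\Sigma_X^\epsilon).
\]
\end{definition}

Comparing a path with $\Sigma_X^\epsilon$ by Lemma~\ref{lem:compare} gives two rules, valid whenever the limit $L(\Sigma)$ exists:
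\begin{align}
\Sigma\text{ a supersolution}\quad&\Longrightarrow\quad L(\Sigma)\succeq\K(X),\label{eq:super}\\
\Sigma\text{ a subsolution, }\Sigma(0)\prec\epsilon I\quad&\Longrightarrow\quad L(\Sigma)\preceq L(\Sigma_X^\epsilon).\label{eq:sub}
\end{align}
Together they show that
\begin{equation}\label{eq:any}
L(\Sigma)\to\K(X)\quad\text{along any family of solutions with }\Sigma(0)\to0 .
\end{equation}
In particular, $\K(X)$ does not depend on the choice of the $\Sigma_X^\epsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}(a)--(d)]
(a) Apply Lemma~\ref{lem:flow} to $\Sigma_X^\epsilon$ and let $\epsilon\to0$, using Lemma~\ref{lem:usc}.

(b) By Lemma~\ref{lem:N}(c), $A\Sigma_X^\epsilon A^T$ is a subsolution for $AX$. Its initial value is $\epsilon AA^T\prec\epsilon'I$, where $\epsilon'=2\epsilon\|A\|^2$. By \eqref{eq:sub}, $AL(\Sigma_X^\epsilon)A^T\preceq L(\Sigma_{AX}^{\epsilon'})$. Let $\epsilon\to0$. If $A$ is invertible, apply the result also to $A^{-1}$.

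(c) By Lemma~\ref{lem:N}(d), $\diag(\Sigma_{X_1}^\epsilon,\dots,\Sigma_{X_k}^\epsilon)$ is a solution for $(X_1,\dots,X_k)$. Apply \eqref{eq:any}.

(d) With $C_a$ from Lemma~\ref{lem:split}, consider the system
\[
\dot\Sigma_a=C_a(\Sigma_1,\dots,\Sigma_q),\qquad\Sigma_a(0)=\epsilon I,\qquad a\in[q].
\]
It has a local solution by Peano's theorem. The sum $\Sigma_{[q]}$ satisfies \eqref{eq:flow} for $X_{[q]}$, and $\dot\Sigma_a\succeq N_{X_a}(\Sigma_a)\succeq\Sigma_a$. Hence $e^{-t}\Sigma_a(t)$ is nondecreasing and, as in the proof of Lemma~\ref{lem:flow},
\[
\epsilon I\preceq e^{-t}\Sigma_a(t)\preceq e^{-t}\Sigma_{[q]}(t)\preceq q\epsilon I+\Cov(X_{[q]}).
\]
So the solution extends to all $t\ge0$, and the limits $K_a^\epsilon:=L(\Sigma_a)$ exist and stay bounded as $\epsilon\to0$.

For each nonempty $S$, the path $\Sigma_S$ is a supersolution for $X_S$. Thus $\sum_{a\in S}K_a^\epsilon\succeq\K(X_S)$ by \eqref{eq:super}. Moreover $\sum_aK_a^\epsilon\to\K(X_{[q]})$ by \eqref{eq:any}. Any subsequential limit of $(K_1^\epsilon,\dots,K_q^\epsilon)$ has the required properties.
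\end{proof}

\subsection{Coupling lemma}

In this subsection $X_i$ takes values in $\R^{r_i}$, and $n=\sum_ir_i$.

\begin{lemma}[Coupling lemma]\label{lem:couple}
Let $\Sigma_i$ be a solution for $X_i$, and let $\mu_i(t)$ be the law of $X_i+G_{\Sigma_i(t)}$. Fix $T>0$ and $\eta\in(0,1)$. For every coupling $U$ of $\mu_1(T),\dots,\mu_k(T)$ there is a coupling $U'$ of $\mu_1(0),\dots,\mu_k(0)$ such that, for every surjective $A:\R^n\to\R^{n'}$,
\[
h(AU')\ \ge\ h(AU)-\frac{n'T}{2(1-\eta)}.
\]
\end{lemma}

\begin{proof}
We reverse each heat flow in time, and correlate the driving noises in the same way as the drifts are correlated.

\emph{Step 1: the individual blocks.} Let $p_{i,t}$ be the density of $\mu_i(t)$, and let $\sigma_i(s)=\dot\Sigma_i(T-s)^{1/2}$. For $0\le s\le T$ consider
\begin{equation}\label{eq:sde}
dU_i(s)=\sigma_i(s)\big(\beta_i(s)\,ds+dW_i(s)\big),\qquad\beta_i(s):=\sigma_i(s)\nabla\log p_{i,T-s}(U_i(s)),
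\end{equation}
where $W_i$ is a standard Brownian motion independent of $U_i(0)\sim\mu_i(T)$. By Lemma~\ref{lem:reverse}, there is a unique strong solution, its law is determined by these data, and $U_i(s)\sim\mu_i(T-s)$. By \eqref{eq:flow}, the Fisher information matrix of $U_i(s)$ is $\sigma_i(s)^{-2}$. Therefore
\begin{equation}\label{eq:white}
\E[\beta_i(s)\beta_i(s)^T]=I.
\end{equation}
By Lemma~\ref{lem:score}(c), each $\beta_i$ is $L^2$-continuous on $[0,T]$, so
\[
\omega(\delta):=\sup_{|s-s'|\le\delta}\Big(\sum_i\E\|\beta_i(s)-\beta_i(s')\|^2\Big)^{1/2}\longrightarrow0\qquad\text{as }\delta\to0 .
\]
The function $\omega$ does not depend on how the blocks are coupled. Fix a partition $0=s_0<s_1<\dots<s_{b_0}=T$ whose mesh $\delta$ satisfies $2\sqrt n\,\omega(\delta)\le\eta$.

\emph{Step 2: the joint noise.} Let $U(0)=U$, and let $\hat W$ be a standard Brownian motion in $\R^n$ independent of $U$. Write $\beta=(\beta_1,\dots,\beta_k)$ and $R(s)=\E[\beta(s)\beta(s)^T]$. Suppose that the processes have been built on $[0,s_b]$. On $[s_b,s_{b+1})$ set
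\[
Q(s):=(1-\eta)R(s_b)+\eta I,\qquad d(W_1,\dots,W_k):=Q(s)^{1/2}\,d\hat W,
\]
and continue the solutions of \eqref{eq:sde} up to $s_{b+1}$. The matrix $Q(s)$ is deterministic and positive definite. By \eqref{eq:white} its diagonal blocks are identity matrices. So each $W_i$ is a standard Brownian motion on $[0,s_{b+1}]$, independent of $U$, and Step 1 applies to it. This completes the recursion, and $U':=U(T)$ is a coupling of the $\mu_i(0)$.

Since $\E\|\beta(s)\|^2=n$, the Cauchy--Schwarz inequality gives $\|R(s)-R(s_b)\|\le2\sqrt n\,\omega(\delta)\le\eta$ on $[s_b,s_{b+1})$. Hence
\begin{equation}\label{eq:RQ}
R(s)\preceq R(s_b)+\eta I\preceq\frac{Q(s)}{1-\eta}.
\end{equation}

\emph{Step 3: the entropy bound.} The construction so far does not involve $A$. Now fix $A$, put $\sigma=\diag(\sigma_i)$, and define
\[
H:=A\sigma Q^{1/2},\qquad v:=H^T(HH^T)^{-1}A\sigma\beta,\qquad\Xi(s):=\hat W(s)+\int_0^sv(\tau)\,d\tau .
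\]
The matrix $H$ has full row rank, and $Hv=A\sigma\beta$. So \eqref{eq:sde} gives
\[
\Delta:=AU'-AU=\int_0^TH(s)\,d\Xi(s).
\]
As $H$ is deterministic and piecewise continuous, $\Delta$ is a limit in probability of Riemann sums. It is therefore almost surely a function of the path $\Xi$. Since $HH^T=A\sigma Q\sigma A^T$, \eqref{eq:RQ} yields
\[
\E\|v(s)\|^2=\tr\big((HH^T)^{-1}A\sigma R\sigma A^T\big)\le\frac{n'}{1-\eta}.
\]
By data processing and Lemma~\ref{lem:girsanov},
\[
I(AU;\Delta)\le I(U;\Xi)\le\frac{n'T}{2(1-\eta)}.
\]
We may assume $h(AU)>-\infty$. Then
\[
h(AU')\ge h(AU+\Delta\mid\Delta)=h(AU\mid\Delta)=h(AU)-I(AU;\Delta),
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}(e)]
Fix $\epsilon\in(0,1)$ and let $\Sigma_i=\Sigma_{X_i}^\epsilon$. Since $L(\Sigma_i)\succ0$ and $L(\Sigma_i)\succeq\K(X_i)$, we have $L(\Sigma_i)\succ(1-\epsilon)\K(X_i)$. Choose $T>0$ so large that $\Sigma_i(T)\succeq(1-\epsilon)e^T\K(X_i)$ for all $i$. The matrix
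\[
\Gamma_T:=(1-\epsilon)e^T\Gamma+\diag\big(\Sigma_i(T)-(1-\epsilon)e^T\K(X_i)\big)
\]
has diagonal blocks $\Sigma_i(T)$, and $\Gamma_T\succeq(1-\epsilon)e^T\Gamma$. Let $X$ be the independent coupling of the $X_i$. Then $U:=X+G_{\Gamma_T}$ is a coupling of the $\mu_i(T)$, and for surjective $A:\R^n\to\R^{n'}$,
\[
h(AU)\ge g(A\Gamma_TA^T)\ge g(A\Gamma A^T)+\frac{n'}2\big(T+\log(1-\epsilon)\big).
\]
Apply Lemma~\ref{lem:couple} with $\eta$ so small that $T/(1-\eta)\le T+\epsilon$. We obtain a coupling $Y^\epsilon$ of the vectors $X_i+G_{\epsilon I}$ such that, for all surjective $A$,
\[
h(AY^\epsilon)\ge g(A\Gamma A^T)+\frac{n'}2\big(\log(1-\epsilon)-\epsilon\big).
\]
The $Y^\epsilon$ have uniformly bounded second moments. Along some sequence $\epsilon\to0$ they converge in distribution to a coupling $Y$ of the $X_i$. Lemma~\ref{lem:usc}, applied along this one sequence, gives $h(AY)\ge g(A\Gamma A^T)$ for every $A$.
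\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first note that, for surjective $B$, the function
\begin{equation}\label{eq:gB}
g_B(K):=g(K)-g(BKB^T)
\end{equation}
is nondecreasing on $\{K\succ0\}$. Indeed, its gradient is $\frac12\big(K^{-1}-B^T(BKB^T)^{-1}B\big)$. This is positive semidefinite because $K^{1/2}B^T(BKB^T)^{-1}BK^{1/2}$ is an orthogonal projection.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i$, apply Theorem~\ref{thm:matrix}(d) to $X_{i1},\dots,X_{iq}$, and call the resulting matrices $K_{ia}$. Since $h(X_{ia})$ is finite, $K_{ia}\succeq\K(X_{ia})\succ0$. Let the $Z_{ia}\sim\cN(0,K_{ia})$ be independent. Then $\Cov(Z_i)=\K(X_i)$, so (i) follows from Theorem~\ref{thm:matrix}(a).

For (ii), parts (a) and (b) of Theorem~\ref{thm:matrix} give $h(BX_{iS})\ge g(B\K(X_{iS})B^T)$. Together with the monotonicity of $g_B$, this yields
\[
h_B(X_{iS})\le g_B(\K(X_{iS}))\le g_B\Big(\sum_{a\in S}K_{ia}\Big)=h_B(Z_{iS}).
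\]
For (iii), apply Theorem~\ref{thm:matrix}(e) with $\Gamma=\Cov(\tilde Z)$, and use $g(A\Gamma A^T)\ge h(A\tilde Z)$.

Finally, fix a datum. If $\tilde Z\in\Pi_\nu(Z_1,\dots,Z_k)$ and $Y$ is given by (iii), then
\[
\sum_{i\in P}h(Y_i)-h(\pi_PY)\le\sum_{i\in P}h(Z_i)-h(\pi_P\tilde Z)\le\nu(P),
\]
so $Y\in\Pi_\nu(X_1,\dots,X_k)$. Hence the supremum in \eqref{eq:F} is at least as large for $\bX$ as for $\bZ$. By (ii), the first sum in \eqref{eq:F} is at most as large. Thus $F_\cD(\bX)\le F_\cD(\bZ)$.
\end{proof}

\section{Conditions for $M(\cD)<\infty$}\label{sec:finite}

We prove Theorem~\ref{thm:finite} by reducing it to the criterion in Theorem~\ref{thm:AJN}. For $K=\diag(K_1,\dots,K_k)\succ0$, put
\[
F_0(K):=\sum_ld_l\,g_{B_l}(K_{i_l})-\sum_jc_j\,g(A_jKA_j^T).
\]

\begin{claim}\label{claim:finite}
$M_g(\cD)<\infty$ if and only if $\sup_KF_0(K)<\infty$.
\end{claim}

\begin{proof}
Let $\bZ$ be a Gaussian array, and let $K_i=\Cov(Z_i)$. Since $\Cov(Z_{iS})\preceq K_i$, the monotonicity of \eqref{eq:gB} and the independent coupling give $F_\cD(\bZ)\le F_0(K)$.

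Conversely, given $K$, take $Z_{ia}\sim\cN(0,K_i/q)$. Then $h_B(Z_{iS})=g_B(K_i)+\frac12\dim(\ker B)\log(|S|/q)$. By the Cauchy--Schwarz inequality, any coupling $Y$ of the $Z_i$ has $\Cov(Y)\preceq kK$, so $h(A_jY)\le g(A_jKA_j^T)+\frac{n_j}2\log k$. Hence $F_\cD(\bZ)\ge F_0(K)-c$ for a constant $c$ that depends only on $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Theorem~\ref{thm:main} and Claim~\ref{claim:finite}, it is enough to decide when $F_0$ is bounded above. Now $F_0$ is the functional of Theorem~\ref{thm:AJN} evaluated at Gaussians. Block $i$ has weight $\sum_{l:i_l=i}d_l>0$, and the maps are the $A_j$, with weights $c_j$, and the $B_l\pi_{\{i_l\}}$, with weights $d_l$. The condition in Theorem~\ref{thm:AJN} becomes
\[
\sum_ld_l\big(\dim V_{i_l}-\dim(B_lV_{i_l})\big)\le\sum_jc_j\dim(A_jV),
\]
with equality for $V=\R^n$. By the rank-nullity theorem, this is \eqref{eq:dim}.
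\end{proof}

\section{A special case}\label{sec:special}

We work out an inequality in which the sums overlap and each is conditioned on a different projection. Let $q\ge2$ and $1\le s\le q$. For $l\in[q]$, let $S_l=\{l,\dots,l+s-1\}$, with indices taken modulo $q$. Write $e(\theta)=(\cos\theta,\sin\theta)^T$, and put
\[
u_l=e\Big(\frac{\pi l}q\Big),\qquad v_l=e\Big(\frac{\pi l}q+\frac\pi2\Big),\qquad\lambda=\frac1q\Big(s+\frac{\sin(\pi s/q)}{\sin(\pi/q)}\Big).
\]

\begin{claim}\label{claim:example}
If $X_1,\dots,X_q$ are independent in $\R^2$ and have finite entropy, then
\begin{equation}\label{eq:example}
h(X_1+\dots+X_q)\ \ge\ \frac2q\sum_{l=1}^qh\big(u_l^TX_{S_l}\bigm|v_l^TX_{S_l}\big)+\log\frac1\lambda .
\end{equation}
The constant $\log(1/\lambda)$ is best possible.
\end{claim}

\begin{proof}
Summing the geometric series $\sum_be^{2\pi\mathrm ib/q}$ over $s$ consecutive integers $b$ gives the following fact. If $\theta$ runs through $s$ consecutive terms of an arithmetic progression with step $\pi/q$ and mean $\bar\theta$, then
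\begin{equation}\label{eq:eig}
\sum_\theta e(\theta)e(\theta)^T\quad\text{has largest eigenvalue }\frac{q\lambda}2,\text{ with eigenvector }e(\bar\theta).
\end{equation}
For $s=q$ the sum equals $\frac q2I$.

By Theorem~\ref{thm:main} with $k=1$ and $B_l=v_l^T$, we may assume $X_a\sim\cN(0,K_a)$. Put $K=\sum_aK_a$ and $\hat K_a=K^{-1/2}K_aK^{-1/2}$, so that $\sum_a\hat K_a=I$. Let $w_l=K^{-1/2}u_l$. Then $w_l^TX_{S_l}$ has variance $\tau_l:=\sum_{a\in S_l}u_l^T\hat K_au_l$, and it differs from $(w_l^Tu_l)\,u_l^TX_{S_l}$ by a multiple of $v_l^TX_{S_l}$. Therefore
\begin{align*}
h(u_l^TX_{S_l}\mid v_l^TX_{S_l})&\le h(w_l^TX_{S_l})-\log(u_l^TK^{-1/2}u_l)\\
&\le\tfrac12\log(2\pi e\,\tau_l)+\tfrac12u_l^T(\log K)u_l ,
\end{align*}
where the second line is Jensen's inequality in an eigenbasis of $K$. Multiply by $2/q$ and sum over $l$. Since $\frac2q\sum_lu_lu_l^T=I$ and the logarithm is concave,
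\[
\frac2q\sum_lh(u_l^TX_{S_l}\mid v_l^TX_{S_l})\le g(K)+\log\Big(\frac1q\sum_l\tau_l\Big).
\]
By \eqref{eq:eig},
\[
\sum_l\tau_l=\sum_a\tr\Big(\hat K_a\sum_{l:\,a\in S_l}u_lu_l^T\Big)\le\frac{q\lambda}2\tr I=q\lambda .
\]
This proves \eqref{eq:example}.

For sharpness, let $\theta_a=\frac\pi q\big(a-\frac{s-1}2\big)$ and $K_a=\frac2qe(\theta_a)e(\theta_a)^T+\epsilon I$. Then $K=(1+q\epsilon)I$. By \eqref{eq:eig}, $u_l$ is an eigenvector of $\Cov(X_{S_l})$ with eigenvalue $\lambda+s\epsilon$. Both sides of \eqref{eq:example} tend to $\log(2\pi e)$ as $\epsilon\to0$.
\end{proof}

For $s=1$, \eqref{eq:example} is an instance of Theorem~\ref{thm:AJN}, and for $s=q$ it is an instance of the BLI. If $s$ divides $q$ and $1<s<q$, the sets $S_l$ fall into $s$ partitions of $[q]$. Applying Theorem~\ref{thm:AJN} to each partition and averaging gives \eqref{eq:example} with $2s/q$ in place of $\lambda$, which is strictly weaker. For $q=4$ and $s=2$, this gives the constant $0$, whereas the sharp constant is $\log\frac4{2+\sqrt2}$.

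\begin{remark}\label{rem:false}
One might hope to admit arbitrary linear images of independent sources with a positive sign in \eqref{eq:F}. Gaussian optimality then fails. For independent real $X_1,X_2,X_3$, let $Y=(X_1+X_2+X_3,\ X_2+\sqrt2X_3)$ and consider
\[
h(Y)-2h(X_1+X_2+X_3).
\]
For Gaussians with variances $s_1,s_2,s_3$ this is bounded above, because
\[
|\Cov Y|=s_1s_2+2s_1s_3+(\sqrt2-1)^2s_2s_3\le2(s_1+s_2+s_3)^2 .
\]
Now take $X_a=\Theta_a+\delta U_a$, with $\Theta_a$ uniform on $[R]$ and $U_a$ uniform on $[0,1]$, all independent. Since $\sqrt2$ is irrational, $Y$ determines $(\Theta_1,\Theta_2,\Theta_3)$ once $\delta$ is small enough. Thus $h(Y)=3\log R+2\log\delta+c$ for an absolute constant $c$. The support of $X_1+X_2+X_3$ has measure at most $9R\delta$. So the functional is at least $\log R+c-2\log9$, which is unbounded in $R$. This use of rational independence is familiar from interference channels \cite{EO}.
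\end{remark}

\section{Conclusion}\label{sec:end}

The matrix $\K(X)$ places the BLI, the EPI, their extensions to couplings, and the monotonicity of entropy in one theorem. Several questions remain. We have not characterized equality in Theorem~\ref{thm:main}; for the data of Theorem~\ref{thm:AJN} this is done in \cite{ACZ}. We have assumed finite second moments throughout. We also do not know whether the properties in Theorem~\ref{thm:matrix} determine $\K$, or whether $\K(X)$ has a description that avoids the flow. Finally, Remark~\ref{rem:false} shows that some restriction on the positive terms is necessary, and it would be of interest to find exactly which combinations of entropies of linear images are extremized by Gaussians.

\begin{thebibliography}{99}\small

\bibitem{AF} B. Ammari and A. Figalli. Quantitative stability without optimizers: sharp Gaussian approximation for Brascamp--Lieb inequalities. arXiv:2612.02326, 2026.

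\bibitem{AJN} V. Anantharam, V. Jog and C. Nair. Unifying the Brascamp--Lieb inequality and the entropy power inequality. \emph{IEEE Trans. Inform. Theory} 68, 2022. Theorem numbers refer to the arXiv version.

\bibitem{AC} E. Aras and T. A. Courtade. Entropy inequalities and Gaussian comparisons. arXiv:2206.14182, 2022.

\bibitem{ACZ} E. Aras, T. A. Courtade and A. Zhang. Equality cases in the Anantharam--Jog--Nair inequality. arXiv:2206.11809, 2022.

\bibitem{ABBN} S. Artstein, K. Ball, F. Barthe and A. Naor. Solution of Shannon's problem on the monotonicity of entropy. \emph{J. Amer. Math. Soc.} 17:975--982, 2004.

\bibitem{Bar86} A. R. Barron. Entropy and the central limit theorem. \emph{Ann. Probab.} 14:336--342, 1986.

\bibitem{Bla65} N. M. Blachman. The convolution inequality for entropy powers. \emph{IEEE Trans. Inform. Theory} 11:267--271, 1965.

\bibitem{BL76} H. J. Brascamp and E. H. Lieb. Best constants in Young's inequality, its converse, and its generalization to more than three functions. \emph{Adv. Math.} 20:151--173, 1976.

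\bibitem{CC09} E. A. Carlen and D. Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geom. Funct. Anal.} 19:373--405, 2009.

\bibitem{CD} C. Chindris and H. Derksen. The capacity of quiver representations and the Anantharam--Jog--Nair inequality. arXiv:2306.06790, 2023.

\bibitem{Cou19} T. A. Courtade. Transportation proof of an inequality by Anantharam, Jog and Nair. arXiv preprint, 2019.

\bibitem{CL} T. A. Courtade and J. Liu. Euclidean forward-reverse Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{J. Geom. Anal.} 31, 2021. arXiv:1907.12723.

\bibitem{DCT} A. Dembo, T. M. Cover and J. A. Thomas. Information theoretic inequalities. \emph{IEEE Trans. Inform. Theory} 37:1501--1518, 1991.

\bibitem{EO} R. Etkin and E. Ordentlich. The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients. \emph{IEEE Trans. Inform. Theory} 55:4932--4946, 2009.

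\bibitem{GN14} Y. Geng and C. Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory} 60:2087--2104, 2014.

\bibitem{HP} U. G. Haussmann and E. Pardoux. Time reversal of diffusions. \emph{Ann. Probab.} 14:1188--1205, 1986.

\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

\bibitem{Leh13} J. Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49:885--899, 2013. arXiv:1006.3028.

\bibitem{LCCV} J. Liu, T. A. Courtade, P. Cuff and S. Verd\'u. A forward-reverse Brascamp--Lieb inequality: entropic duality and Gaussian optimality. \emph{Entropy} 20:418, 2018.

\bibitem{Mad08} M. Madiman. Cores of cooperative games in information theory. \emph{EURASIP J. Wireless Commun. Netw.}, 2008. arXiv:0901.0062.

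\bibitem{MB} M. Madiman and A. R. Barron. Generalized entropy power inequalities and monotonicity properties of information. \emph{IEEE Trans. Inform. Theory} 53:2317--2329, 2007.

\bibitem{MG} M. Madiman and F. Ghassemi. Combinatorial entropy power inequalities: a preliminary study of the Stam region. \emph{IEEE Trans. Inform. Theory} 65, 2019. arXiv:1704.01177.

\bibitem{MNT} E. Milman, S. Nakamura and H. Tsuji. The Gaussian conjugate Rogers--Shephard inequality. arXiv:2602.07981, 2026.

\bibitem{Pos} E. C. Posner. Random coding strategies for minimum entropy. \emph{IEEE Trans. Inform. Theory} 21:388--391, 1975.

\bibitem{Sha48} C. E. Shannon. A mathematical theory of communication. \emph{Bell Syst. Tech. J.} 27:379--423, 623--656, 1948.

\bibitem{Sta59} A. J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. \emph{Inform. Control} 2:101--112, 1959.

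\bibitem{Zam98} R. Zamir. A proof of the Fisher information inequality via a data processing argument. \emph{IEEE Trans. Inform. Theory} 44:1246--1250, 1998.

\bibitem{ZF93} R. Zamir and M. Feder. A generalization of the entropy power inequality with applications. \emph{IEEE Trans. Inform. Theory} 39:1723--1728, 1993.

\end{thebibliography}

\appendix

\section{Supporting results for Theorem \ref{thm:matrix}(a)--(d)}

\begin{lemma}\label{lem:score}
Let $\Sigma\succ0$ and $Y=X+G_\Sigma$.
\begin{enumerate}
\item[(a)] The density $p_\Sigma(y)$ is positive and smooth in $(\Sigma,y)$, and $\xi_Y=-\Sigma^{-1}\E[G_\Sigma\mid Y]$. Consequently $\E\xi_Y=0$, $\E[(Y-\E Y)\xi_Y^T]=-I$, and $J(Y)\succ0$.
\item[(b)] If $A$ is surjective, $U$ is independent of $(X,G_\Sigma)$, and $Y'=AY+U$, then $\E[\xi_Y\mid Y']=A^T\xi_{Y'}$.
\item[(c)] Let $\Sigma(\theta)\succ0$ be continuous in a Euclidean parameter $\theta$. Suppose $Y_\theta$ has the law of $X+G_{\Sigma(\theta)}$, and $\theta\mapsto Y_\theta$ is almost surely continuous. Then $\theta\mapsto\xi_{Y_\theta}$ is continuous in $L^2$. In particular, $J(X+G_\Sigma)$ is continuous in $\Sigma$.
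\item[(d)] The function $\Sigma\mapsto h(X+G_\Sigma)$ is $C^1$, with gradient $\frac12J(X+G_\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $p_\Sigma(y)=\E\,\varphi_\Sigma(y-X)$, where $\varphi_\Sigma$ is the $\cN(0,\Sigma)$ density. All derivatives of $\varphi_\Sigma$ are bounded, locally uniformly in $\Sigma$, so we may differentiate under the expectation. This gives smoothness and the formula for $\xi_Y$. The two identities follow from that formula, and the second shows that no nonzero linear functional of $\xi_Y$ vanishes almost surely.

(b) Write $G_\Sigma=\Sigma A^T(A\Sigma A^T)^{-1}AG_\Sigma+G'$, where $G'$ is centered and independent of $(X,AG_\Sigma,U)$. Then
\[
\E[\xi_Y\mid Y']=-\Sigma^{-1}\E[G_\Sigma\mid Y']=-A^T(A\Sigma A^T)^{-1}\E[AG_\Sigma\mid Y'].
\]
This equals $A^T\xi_{Y'}$, by (a) applied to $Y'=(AX+U)+AG_\Sigma$.

(c) By (a), $\xi_{Y_\theta}$ is almost surely continuous in $\theta$ and locally bounded in $L^4$. This implies $L^2$-continuity. For the last assertion take $Y_\Sigma=X+\Sigma^{1/2}G_I$.

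(d) The classical de Bruijn identity \cite{Sta59,Bar86,DCT} states that $\frac d{ds}h(V+G_{sI})=\frac12\tr J(V+G_{sI})$ for $s>0$ and any $V$ with finite second moments. Given $\Lambda\succ0$, choose $s_0>0$ with $s_0\Lambda\prec\Sigma$, and apply the identity at $s=s_0$ to $V=\Lambda^{-1/2}(X+G_{\Sigma-s_0\Lambda})$. It shows that the derivative of $h(X+G_\Sigma)$ in direction $\Lambda$ is $\frac12\tr(\Lambda J(X+G_\Sigma))$. These derivatives are continuous by (c), and the symmetric matrices have a basis of positive definite ones.
\end{proof}

\begin{lemma}\label{lem:usc}
If $Y_m\to Y$ in distribution and $\sup_m\E\|Y_m\|^2<\infty$, then $\limsup_mh(Y_m)\le h(Y)$. In particular, $h(X+G_{\epsilon I})\to h(X)$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
We follow the argument in the appendix of \cite{AJN}. The relative entropy of the law of $Y$ with respect to the probability density proportional to $e^{-\|y\|}$ is $\E\|Y\|-h(Y)$ plus a constant. Relative entropy is lower semicontinuous under weak convergence \cite{Pos}, and $\E\|Y_m\|\to\E\|Y\|$ by uniform integrability. This proves the first assertion. The second follows because $h(X+G_{\epsilon I})\ge h(X)$.
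\end{proof}

\section{Supporting results for Theorem \ref{thm:matrix}(e)}

\begin{lemma}\label{lem:reverse}
Let $\Sigma$ be a $C^1$ path on $[0,T]$ with $\Sigma\succ0$ and $\dot\Sigma\succ0$. Let $p_t$ be the density of $X+G_{\Sigma(t)}$, and put $\sigma(s)=\dot\Sigma(T-s)^{1/2}$. If $W$ is a standard Brownian motion independent of $U(0)\sim p_T$, then
\[
dU(s)=\sigma(s)^2\,\nabla\log p_{T-s}(U(s))\,ds+\sigma(s)\,dW(s)
\]
has a unique strong solution on $[0,T]$. Its law is unique, and $U(s)$ has density $p_{T-s}$.
\end{lemma}

\begin{proof}
Let $Y(t)=X+G_{\Sigma(0)}+\int_0^t\dot\Sigma^{1/2}\,d\tilde W$ for an independent standard Brownian motion $\tilde W$. Then $Y(t)$ has density $p_t$. The coefficients of this diffusion are constant in space, and $p_t(y)$ is positive and continuous on $[0,T]\times\R^n$, with continuous derivatives in $y$ of all orders. The time-reversal theorem of Haussmann and Pardoux \cite[Theorem 2.1]{HP} therefore applies. It says that $Y(T-s)$ is a diffusion with diffusion matrix $\sigma(s)^2$ and drift $\sigma(s)^2\nabla\log p_{T-s}$. So $Y(T-s)$ is a weak solution, and the equation extends to $s=T$ by continuity. The drift is locally Lipschitz in space, uniformly in $s$, so pathwise uniqueness holds. The Yamada--Watanabe theorem \cite[Section 5.3]{KS} now gives strong existence and uniqueness in law.
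\end{proof}

\begin{lemma}\label{lem:girsanov}
Let $\hat W$ be a standard Brownian motion independent of a random vector $U$. Let $v$ be progressively measurable for the filtration generated by $U$ and $\hat W$, with $\E\int_0^T\|v\|^2ds<\infty$. Then the path $\Xi(s)=\hat W(s)+\int_0^sv\,d\tau$, $s\le T$, satisfies
\[
I(U;\Xi)\le\frac12\,\E\int_0^T\|v(s)\|^2\,ds .
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be Wiener measure. By \cite[Proposition 1]{Leh13}, a consequence of Girsanov's theorem, the law of a Brownian motion plus an adapted drift $\int v$ has relative entropy at most $\frac12\E\int\|v\|^2$ with respect to $\gamma$. Apply this conditionally on $U$, average over $U$, and use $I(U;\Xi)\le\E\,D(P_{\Xi\mid U}\,\|\,\gamma)$.
\end{proof}

\end{document}
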